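# A sharper forbidden configuration, and the coherency of free Ehresmann monoids and group expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the main non-coherency theorem of Gould and Johnson holds in arbitrary monoids, with all of its structural hypotheses removed. We then complete the classification of coherent free Ehresmann, left Ehresmann, ample and left ample monoids. In particular, every free left Ehresmann monoid is right coherent. Finally, we determine exactly which Szendrei, subset and Margolis–Meakin expansions of groups are coherent.

## 1. Introduction

A monoid is *right coherent* if every finitely generated subact of every finitely presented right act is finitely presented. It is *weakly right coherent* if every finitely generated right ideal is finitely presented as an act. The left-handed notions are dual, and *coherent* means both left and right coherent.

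For a nonempty set $X$, write $\mathrm{FE}(X)$, $\mathrm{FLE}(X)$, $\mathrm{FA}(X)$, $\mathrm{FLA}(X)$ and $\mathrm{FI}(X)$ for the free Ehresmann, left Ehresmann, ample, left ample and inverse monoids. For a group $G$ generated by $X$, write $\mathrm{Sz}(G)$, $\mathcal S(G)$, $\mathcal S^{\rm fin}(G)$ and $M(G,X)$ for its Szendrei, subset, finite subset and Margolis–Meakin expansions (see Section 7).

### Previously known results

References to [GJ] are to its arXiv version. The main theorem of Gould and Johnson [GJ, Theorems 4.3 and 4.4], in its right-handed form, is as follows. Let $M$ be a monoid subsemigroup of a left $E$-Ehresmann monoid $F$. Then $M$ is not right coherent if:

1. there is a map $x\mapsto x^*$ from $F$ to $E$ with $tx=t^+x^*$ whenever $t,x\in M$ and $tx\in E$;
2. $tx\in E$ and $wt=ws$ imply $sx\in E$, for $s,t,w,x\in M$;
3. there are $a,b\in M$ such that
   - (i) the elements $a^ib$ are pairwise incomparable under $\le_{\widetilde{\mathcal R}_E}$;
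   - (ii) for each $i$, some element of $M\cap E$ is a right identity for $a^{i+1}b$ but not for $a^ib$;
   - (iii) $a^ibs=a^ibt$ and $a^ibt^+=a^ib$ imply $a^ibs^+=a^ib$, for $s,t\in M$.

They deduce that for $|X|\ge2$, $\mathrm{FE}(X)$ is neither left nor right coherent and $\mathrm{FLE}(X)$ is not left coherent [GJ, Theorem 5.5]. They also prove that $\mathrm{FLE}(X)$ is weakly coherent. Heath [H] obtained analogous results for free left $h$-Ehresmann monoids, and in August 2026 recorded the right coherency of $\mathrm{FLE}(X)$ as still unknown.

Earlier, Gould and Hartmann [GH] proved that $\mathrm{FLA}(X)$ is right coherent. For $|X|\ge2$ they showed that it is not left coherent, and that $\mathrm{FA}(X)$ and $\mathrm{FI}(X)$ are coherent on neither side.

For expansions, non-coherency was known in the following cases:

- $\mathcal S(G)$ and $\mathcal S^{\rm fin}(G)$, when $G$ has an element of infinite order [BGR];
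- $\mathrm{Sz}(G)$, when $G$ has a proper infinite cyclic subgroup [GJ, §4];
- $M(G,X)$, when two elements of $X$ generate a free submonoid [GJ, §4].

### New results

For $s$ in a monoid $M$, put $\mathrm{St}(s)=\{u\in M:su=s\}$.

**Theorem A.** *Let $M$ be any monoid and let $a,b\in M$. Suppose that*

- *(A1) $a^ib\notin a^jbM$ for all distinct $i,j\ge0$;*
- *(A2) the chain $\mathrm{St}(b)\subseteq\mathrm{St}(ab)\subseteq\mathrm{St}(a^2b)\subseteq\cdots$ is not eventually constant.*

*Then $M$ is not right coherent.*

Condition 3(i) implies (A1), because a left identity of $a^jb$ is a left identity of every element of $a^jbM$. Condition 3(ii) implies (A2). Thus the Ehresmann overmonoid and conditions 1, 2 and 3(iii) are all unnecessary. One consequence is that no left or right coherent monoid contains $\mathrm{FE}(X)$, $\mathrm{FA}(X)$ or $\mathrm{FI}(X)$ with $|X|\ge2$ (Corollary 3.1).

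**Theorem B.**

1. *$\mathrm{FLE}(X)$ is right coherent for every $X$.*
2. *$\mathrm{FE}(X)$ is weakly left and weakly right coherent for every $X$.*
3. *If $|X|=1$, then $\mathrm{FE}(X)$, $\mathrm{FLE}(X)$, $\mathrm{FA}(X)$ and $\mathrm{FLA}(X)$ are coherent.*

With the results quoted above, this gives the complete classification.

| | left coherent | right coherent |
|---|---|---|
| $\mathrm{FE}$, $\mathrm{FA}$ | exactly in rank 1 | exactly in rank 1 |
| $\mathrm{FLE}$, $\mathrm{FLA}$ | exactly in rank 1 | in every rank |

**Theorem C.** *Let $G$ be a group. Each of $\mathrm{Sz}(G)$, $\mathcal S^{\rm fin}(G)$ and $\mathcal S(G)$ is coherent if and only if $G$ is locally finite. For a generating set $X$, the monoid $M(G,X)$ is coherent if and only if $G$ is locally finite or $|X|=1$.*

Theorems B and C answer Questions 8.1, 8.2, 8.4 and 8.5 of [GJ] in full, and Question 8.6 for groups.

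## 2. Preliminaries

Acts are right acts unless stated otherwise. We use three general results.

- **(F1)** [G, Corollary 3.4] If $M$ is right coherent, $\rho$ is a finitely generated right congruence and $b\in M$, then the right congruence $\mathbf r(b\rho)=\{(u,v):bu\mathrel\rho bv\}$ is finitely generated.
- **(F2)** [GH, Theorem 6.2] A retract of a right coherent monoid is right coherent, and dually.
- **(F3)** [BM] Inverse monoids are absolutely flat. That is, if $T$ is an inverse monoid and $L$ is any left $T$-act, then $-\otimes_TL$ preserves injective morphisms of right $T$-acts.

Recall that two elements are related by the right congruence generated by a symmetric set $R$ exactly when they are joined by finitely many steps $ct\to dt$ with $(c,d)\in R$.

**Lemma 2.1.** *Let $S$ be a monoid generated by $Z$, let $A$ be a finitely presented $S$-act, and let $B$ be a finitely generated subact. There are finite sets $Q_0\subseteq A$ and $Z_0\subseteq Z$ such that $Q_0\cap B$ generates $B$ and the following holds.*

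*Suppose $Z_0\subseteq Z_1\subseteq S$ and $Q_0\subseteq Q\subseteq Q_0\cup Q_0Z_1$. For $q,q'\in Q$, we have $qt=q't'$ if and only if $(q,t)$ and $(q',t')$ are joined in $Q\times S$ by moves*
$$(p,zs)\longleftrightarrow(pz,s)\qquad(z\in Z_1,\quad p,pz\in Q,\quad s\in S).$$

*Proof.* Fix a finite presentation of $A$. Write each side of each relation, and each generator of $B$, as $gw$, where $g$ is a generator of $A$ and $w$ is a word over $Z$. Let $Z_0$ consist of the letters used. Let $Q_0$ consist of the generators of $A$ and the elements $gu$, where $gw$ is one of these expressions and $u$ is a prefix of $w$.

The equivalence $\sim$ generated by the moves preserves the value in $A$ and is compatible with right multiplication. For each such prefix $u$ we have $(g,u)\sim(gu,1)$. Hence the two sides of each defining relation are equivalent. It follows that $gs=g's'$ implies $(g,s)\sim(g',s')$ for generators $g,g'$. Finally, every pair in $Q\times S$ is equivalent to a pair $(g,s)$ with $g$ a generator. ∎

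## 3. The forbidden configuration

As in [GH] and [GJ], we use the right congruence generated by $(1,a)$. The new point is that only the stabilisers need to be followed along a sequence.

*Proof of Theorem A.* Let $\rho$ be the right congruence generated by $(1,a)$. Then $s\mathrel\rho t$ if and only if $a^ms=a^nt$ for some $m,n\ge0$. Indeed, the latter relation is a right congruence that contains $(1,a)$ and is contained in $\rho$.

Suppose $M$ is right coherent. By (F1), $\mathbf r(b\rho)$ has a finite symmetric generating set $R$. For each $(c,d)\in R$ choose $m,n$ with $a^mbc=a^nbd$. Let $N$ be at least as large as all the chosen exponents.

Suppose $(c,d)\in R$ and $ct\in\mathrm{St}(a^Nb)$. Then
$$a^Nb=a^Nbct=a^{N-m+n}bdt.$$
By (A1) we have $m=n$, and so $dt\in\mathrm{St}(a^Nb)$. Therefore the whole $\mathbf r(b\rho)$-class of $1$ lies in $\mathrm{St}(a^Nb)$. This class contains $\mathrm{St}(a^ib)$ for every $i$, contradicting (A2). ∎

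**Corollary 3.1.** *If $|X|\ge2$, a monoid containing $\mathrm{FE}(X)$, $\mathrm{FA}(X)$ or $\mathrm{FI}(X)$ as a subsemigroup is neither left nor right coherent.*

*Proof.* Take distinct $a,b\in X$ and put $w_i=a^ib$. In all three free monoids, $w_i^+w_i=w_i=w_iw_i^*$, and
$$w_j^+w_i\ne w_i\quad(i\ne j),\qquad w_iw_{i+1}^*\ne w_i.$$
In $\mathrm{FA}(X)\subseteq\mathrm{FI}(X)$ the inequalities hold because the Munn trees of the left sides contain the vertices $a^jb$ and $a^{-1}$ respectively. They lift to $\mathrm{FE}(X)$ along its natural morphism onto $\mathrm{FA}(X)$.

These equalities and inequalities give (A1) and (A2) in every overmonoid. Each of the three monoids is anti-isomorphic to itself, so the left-handed statement follows. ∎

Theorem A is strictly more general than the theorem of [GJ]. For example, let
$$M=\langle a,b,u_1,u_2,\dots\mid a^ibu_i=a^ib\ (i\ge1)\rangle.$$
Deleting the letters $u_i$ defines a morphism to $\{a,b\}^*$, which gives (A1). It also shows that the $(i+1)$st relation applies to no word representing $a^ib$. Hence $u_{i+1}\notin\mathrm{St}(a^ib)$, which gives (A2). An idempotent of $M$ must be a word in the $u_i$, to which no relation applies, so it equals $1$. Condition 3(ii), however, requires infinitely many idempotents in $M$.

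## 4. A finite presentation theorem

In this section $S$ is a monoid generated by $E\cup X$, where $E$ is a submonoid of commuting idempotents, ordered by $e\le f\iff ef=e$. We assume the following.

- **(H0)** There is a map $t\mapsto t^+$ from $S$ to $E$ with $t^+t=t$, $(et)^+=et^+$ and $(st)^+=(st^+)^+$ for all $s,t\in S$ and $e\in E$.
- **(H1)** Every finite subset of $E$ lies in the image of a monoid endomorphism $\pi=\pi^2$ of $E$ which has finite image and satisfies
$$e\le\pi(e),\qquad(x\pi(e))^+\le\pi((xe)^+)\qquad(e\in E,\ x\in X).$$
- **(H2)** For each $e\in E$ and $x\in X$ there is a chosen $e^x\in E$ with $exe^x=ex$, such that for $y\in X$ and $s,t\in S$,
$$exs=eyt\ \Longrightarrow\ x=y\ \text{ and }\ e^xs=e^xt.$$

**Theorem 4.1.** *Let $B$ be a finitely generated subact of a finitely presented $S$-act $A$. Then $B$ is finitely presented in each of the following cases:*

1. *$e^x=1$ for all $e\in E$ and $x\in X$;*
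2. *every $\alpha\in A$ with $\alpha\in\alpha XS$ and $\alpha S\cap B\ne\emptyset$ belongs to $B$.*

The idea is to detect equality in $A$ by a deterministic process that only moves forwards, and hence never leaves a subact.

*Proof.* Apply Lemma 2.1 with $Z=E\cup X$. Choose $\pi$ as in (H1) whose image $F$ contains $Z_0\cap E$. Put
$$Y=Z_0\cap X,\qquad Z_1=F\cup Y,\qquad Q=Q_0F.$$
Then $Q$ is finite and $QF=Q$.

Write $\overline t=\pi(t^+)\in F$. For $f\in F$ and $x\in X$ we have
$$\overline t\,t=t,\qquad\overline{ft}=f\,\overline t,\qquad\overline{xt}\;x\,\overline t=x\,\overline t.\tag{1}$$
The first two identities are immediate. The third holds because $(x\overline t)^+\le\pi((xt^+)^+)=\overline{xt}$. Also, for $e\in E$,
$$es=et\ \Longrightarrow\ e\,\overline s=e\,\overline t.\tag{2}$$
To see this, apply $^+$, then apply $\pi$, and then multiply by $e$.

For $p,q\in Q$ and $x\in Y$, draw an arrow $p\xrightarrow{x}q$ if $q=pxf$ for some $f\in F$. Let $(\Psi(q))_{q\in Q}$ be the least family of submonoids of $E$ such that

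- (a) if $f\in F$ and $qf=q$, then $f\in\Psi(q)$;
- (b) if $p\xrightarrow{x}q$ and $e\in\Psi(p)$, then $e^x\in\Psi(q)$.

In any $S$-act,
$$q=pxf\ \text{ and }\ pe=p\quad\Longrightarrow\quad qe^x=pexe^xf=pexf=q.\tag{3}$$
By minimality, $qe=q$ for all $e\in\Psi(q)$.

**Step 1: an equivalence on $Q\times S$.** Call $q\overline t\in Q$ the *state* of $(q,t)$. Declare $(p,s)$ and $(q,t)$ equivalent if they have the same state $r$ and $es=et$ for some $e\in\Psi(r)$. This is an equivalence relation because $\Psi(r)$ is a commutative monoid. Denote the class of $(q,t)$ by $[q,t]$.

For $f\in F$ we have
$$[q,ft]=[qf,t].\tag{4}$$
Indeed, both pairs have state $r=qf\overline t$, and $f\in\Psi(r)$ by (a).

**Step 2: a shift.** We claim that
$$\sigma[p,xs]=[px\overline s,\,s]\qquad(x\in Y,\ px\overline s\in Q)$$
is a well-defined partial map on classes.

Suppose $(p,xs)$ and $(q,yt)$ are two such representatives of one class, with state $r$. Choose $e\in\Psi(r)$ with $exs=eyt$. By (H2), $x=y$ and $e^xs=e^xt$. By (1),
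$$px\overline s=p\,\overline{xs}\,x\overline s=rx\overline s,$$
and likewise $qx\overline t=rx\overline t$.

Since $re=r$, we have $rx=rxe^x$. By (2), $e^x\overline s=e^x\overline t$. Hence $rx\overline s=rx\overline t$; call this element $r'$. Then $r\xrightarrow{x}r'$, so $e^x\in\Psi(r')$. Both $(r',s)$ and $(r',t)$ have state $r'$, so they are equivalent. This proves the claim.

If $x\in Y$ and $p,px\in Q$, then $px\overline t\in Q$ for every $t$, and
$$\sigma[p,xt]=[px\overline t,t]=[px,t].\tag{5}$$
For any partial map, having a common forward iterate is an equivalence relation. So Lemma 2.1, (4) and (5) show that, for $p,q\in Q$,
$$ps=qt\text{ in }A\quad\Longrightarrow\quad\sigma^i[p,s]=\sigma^j[q,t]\text{ for some }i,j\ge0,\tag{6}$$
with both sides defined.

**Step 3: a presentation of $B$.** Let $\widetilde B$ have generators $\widetilde q$ for $q\in Q\cap B$, and the relations

- (R1) $\widetilde qf=\widetilde{qf}$, for $f\in F$;
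- (R2) $\widetilde qxf=\widetilde{qxf}$, for $x\in Y$ and $f\in F$ with $qxf\in Q$;
- (R3) $\widetilde qe=\widetilde q$, for $e\in\Psi(q)$.

These relations hold in $B$, so there is a natural surjection $\widetilde B\to B$.

For a class $[q,t]$ whose state $r$ lies in $B$, put $v[q,t]=\widetilde rt$. This is well defined by (R3). Suppose $\sigma$ is defined on such a class, say $\sigma[p,xs]=[r',s]$ with $r'=rx\overline s$. Then $r'\in B$, and (R2) gives
$$v[r',s]=\widetilde rx\overline s\,s=\widetilde rxs=v[p,xs].$$
Thus $v$ is invariant under $\sigma$.

For $q\in Q\cap B$, (R1) gives $v[q,t]=\widetilde q\,\overline t\,t=\widetilde qt$. By (6), if $p,q\in Q\cap B$ and $ps=qt$, then $\widetilde ps=\widetilde qt$. Hence $\widetilde B\cong B$.

**Step 4: finiteness.** There are finitely many relations (R1) and (R2). In case 1 we have $\Psi(q)\subseteq F$ by minimality, so (R3) is finite too.

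In case 2, let $Q'=\{p\in Q\setminus B:pS\cap B\ne\emptyset\}$. Every arrow that ends in $Q'$ starts in $Q'$. By hypothesis there is no directed cycle in $Q'$. By minimality, each $\Psi(p)$ is generated by the elements prescribed in (a) and (b). Finitely generated semilattices are finite, so induction along the finite acyclic graph $Q'$ shows that $\Psi(p)$ is finite for all $p\in Q'$.

Let $B'$ be presented by (R1), (R2) and the following finitely many relations from (R3):
$$\widetilde qe^x=\widetilde q\qquad(p\xrightarrow{x}q,\quad p\in Q',\quad q\in B,\quad e\in\Psi(p)).\tag{7}$$
Put $\Psi'(q)=\{e\in E:\widetilde qe=\widetilde q\text{ in }B'\}$ for $q\in Q\cap B$, and $\Psi'(q)=\Psi(q)$ otherwise.

This family satisfies (a), by (R1). It also satisfies (b) for every arrow $p\xrightarrow{x}q$:

- If $p\in B$, then $q\in B$, and we use (R2) and (3).
- If $p\notin B$ and $q\in B$, we use (7).
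- If $p,q\notin B$, we use (b) for $\Psi$.

Hence $\Psi(q)\subseteq\Psi'(q)$ for all $q$. So all of (R3) holds in $B'$, and $B\cong B'$ is finitely presented. ∎

## 5. Free Ehresmann and left Ehresmann monoids

We use Kambites' description [K1, K2], summarised in [GJ, §5]. An *$X$-tree* is a finite tree with directed edges labelled by $X$, together with a start and an end vertex joined by a directed path, the *trunk*. Morphisms preserve directions, labels, start and end. They therefore map trunk onto trunk.

The elements of $\mathrm{FE}(X)$ are $X$-trees, two being identified when there are morphisms in both directions. This is equivalent to having isomorphic pruned retracts, since every endomorphism of a pruned tree is an automorphism.

The product glues end to start. The operation $^+$ moves the end to the start, and $^*$ moves the start to the end. A letter is identified with a one-edge trunk. The idempotents are the trees with trivial trunk. They form a semilattice $E$, and $E\cup X$ generates the monoid. Write $|t|$ for the trunk length of $t$.

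The submonoid $\mathrm{FLE}(X)$ is represented by the trees in which every vertex is reachable from the start by a directed path. It too is generated by its idempotents and $X$.

We need two simple observations.

- Reversing all edges and exchanging start and end is an anti-automorphism of $\mathrm{FE}(X)$.
- Deleting all vertices not reachable from the start by a directed path respects morphisms and gluing. Hence $\mathrm{FLE}(X)$ is a retract of $\mathrm{FE}(X)$.

**Lemma 5.1.** *Both monoids satisfy (H0)–(H2). One may take $e^x=(ex)^*$ in $\mathrm{FE}(X)$ and $e^x=1$ in $\mathrm{FLE}(X)$.*

*Proof.* The identities in (H0) hold in every left Ehresmann monoid.

For (H1), fix $N\ge0$ and a finite set $X_0\subseteq X$. For an idempotent tree $e$, let $\pi(e)$ be the subtree of vertices joined to the root by an undirected path of length at most $N$ with all labels in $X_0$. Morphisms restrict to these subtrees, so $\pi$ is well defined. It preserves membership of $\mathrm{FLE}(X)$.

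Idempotents multiply by gluing at the root, so $\pi$ is an idempotent endomorphism. It fixes any prescribed finite set once $N$ and $X_0$ are large enough. Its image is finite by induction on $N$: a tree of radius at most $N$ is determined, up to equivalence, by the *set* of triples (direction, label, class of attached subtree) at its root.

If $f$ is a rooted subtree of $e$, then $e\le f$. Now $\pi(e)$ is a subtree of $e$, and $\pi((xe)^+)$ is a subtree of $(x\pi(e))^+$. This proves (H1).

For (H2), the equality $exe^x=ex$ is clear. Suppose $exs=eyt$. Comparing trunks gives $x=y$. Morphisms between the glued trees $exs$ and $ext$ preserve the second trunk vertex. Moving the start to that vertex gives $(ex)^*s=(ex)^*t$.

In $\mathrm{FLE}(X)$, the subtrees reachable from that vertex by directed paths are exactly $s$ and $t$. Restricting the morphisms gives $s=t$. ∎

*Proof of Theorem B(1) and (2).* Part (1) is case 1 of Theorem 4.1.

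For part (2), take $A=S=\mathrm{FE}(X)$. Trunk length shows that no $\alpha$ lies in $\alpha XS$. So case 2 applies to every finitely generated right ideal. The anti-automorphism gives the left-handed statement. ∎

**Lemma 5.2.** *Let $S=\mathrm{FE}(\{x\})$, and let $\alpha$ be an element of an $S$-act. If $\alpha a=\alpha$ for some $a$ with $|a|>0$, then $\alpha\in\alpha cS$ for every $c\in S$.*

*Proof.* We first show that if $w$ is a tree with $k$ edges and $|u|,|v|\ge k$, then
$$uwv=ux^{|w|}v.\tag{8}$$
Give the vertices of the glued tree $uwv$ integer heights that increase by $1$ along each directed edge. Every height occurring in $w$ also occurs on the trunk of $uwv$. Fix $u$ and $v$, and send each vertex of $w$ to the trunk vertex of the same height. Since there is only one label, this is a retraction onto $ux^{|w|}v$. This proves (8).

Choose $r,j\ge0$ with $|cx^r|=|a^j|$. For large $m$, two applications of (8) give $a^m(cx^r)a^m=a^ma^ja^m$. Therefore
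$$\alpha cx^ra^m=\alpha a^mcx^ra^m=\alpha a^{2m+j}=\alpha.\qquad∎$$

*Proof of Theorem B(3) for $\mathrm{FE}$ and $\mathrm{FLE}$.* By Lemma 5.2, case 2 of Theorem 4.1 always applies to $\mathrm{FE}(\{x\})$. So this monoid is right coherent, and by the anti-automorphism it is left coherent. Its retract $\mathrm{FLE}(\{x\})$ is coherent by (F2). ∎

## 6. The monogenic free ample monoid

The monoid $S=\mathrm{FA}(\{x\})$ consists of the pairs $(I,n)$, where $n\ge0$ and $I$ is a finite interval of integers containing $0$ and $n$ (see [GJ, §3]). The product is
$$(I,n)(I',m)=(I\cup(n+I'),\,n+m),$$
and $x=([0,1],1)$.

The map $(I,n)\mapsto(n-I,n)$ is an anti-automorphism. The map $(I,n)\mapsto(I\cap[0,\infty),n)$ is a retraction onto $\mathrm{FLA}(\{x\})$. To finish Theorem B, it therefore suffices to prove that $S$ is right coherent.

For $t=(I,n)$ put $|t|=n$ and $J(t)=I-n$. Write $e_J=(J,0)$. Then
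$$t=x^{|t|}e_{J(t)},\qquad J(st)=(J(s)-|t|)\cup J(t).$$
All identities in $S$ used below follow from these formulas.

Let $B$ be a finitely generated subact of a finitely presented act $A$. Apply Lemma 2.1 with $Z$ consisting of $x$ and the idempotents, and take $Q=Q_0$ and $Z_1=Z_0$. A *rule* is an equality $pz=q$ with $p,q\in Q$ and $z\in Z_0$. Choose $N\ge1$ with $J(z)\subseteq[-N,N]$ for all $z\in Z_0$.

For a finite interval $J\ni0$, define an undirected graph $\Gamma_J$ as follows.

- Its vertices are the pairs $(q,i)$ with $q\in Q$ and $0\le i\le-\min J$. We call $i$ the *index*.
- For each rule $pz=q$ and each $i\ge0$ with $J(z)-i\subseteq J$, an edge joins $(p,i+|z|)$ to $(q,i)$.

For such an edge, $zx^ie_J=x^{i+|z|}e_J$. So the element $qx^ie_J\in A$ depends only on the component of $(q,i)$. Call $(q,i)$ a *$B$-vertex* if $q\in B$.

Put $n=|Q|$, $K=2n(n+N)+n$ and $L=2K+1$.

**Claim 1.** *If a component of $\Gamma_J$ contains a $B$-vertex, then each of its vertices is within distance $K$ of a $B$-vertex.*

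Let $\ell=-\min J$, and call $(q,i)$ *interior* if $n+N\le i\le\ell-n-N$. At most $2n(n+N)$ vertices are not interior.

Let $(q,i)$ be an interior vertex of the component. Some sequence of rules, each used forwards or backwards, leads from $q$ to $Q\cap B$. A shortest such sequence has fewer than $n$ terms. If we follow it from $(q,i)$, the indices stay in $[N,\ell-N]$, where all edges are present. So a $B$-vertex lies within distance $n$.

From any other vertex of the component, follow a simple path to a $B$-vertex. Within $2n(n+N)$ steps it ends or meets an interior vertex. This proves Claim 1.

Let $W$ be the finite set $\{t\in S:J(t)\subseteq[-L-N,N]\}$. Let $\widetilde B$ have generators $\widetilde q$ for $q\in Q\cap B$, and all relations $\widetilde ps=\widetilde qt$ such that $s,t\in W$ and $ps=qt$ in $B$. This act is finitely presented and maps onto $B$. We show that the map is injective.

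We shall *localise* short paths. Given a path of length at most $L$ from $(p,j)$ to $(q,i)$ in $\Gamma_J$, let $h$ be its least index, and put $J'=(J+h)\cap[-L-N,N]$. Subtracting $h$ from every index gives a path in $\Gamma_{J'}$. Hence
$$px^{j-h}e_{J'}=qx^{i-h}e_{J'},\tag{9}$$
and both coefficients lie in $W$. Moreover $e_{J'}x^he_J=x^he_J$.

**Claim 2.** *If $B$-vertices $(p,j)$ and $(q,i)$ lie in one component of $\Gamma_J$, then $\widetilde px^je_J=\widetilde qx^ie_J$.*

By Claim 1, they are linked by a sequence of $B$-vertices with consecutive distances at most $L$. So we may assume their distance is at most $L$. Then (9) is a defining relation of $\widetilde B$. Multiplying it on the right by $x^he_J$ proves Claim 2.

**Claim 3.** *Let $(q,i)$ lie in the component of a $B$-vertex $(p,j)$ of $\Gamma_J$, and let $q'z=q$ be a rule. Put $\beta=\widetilde px^je_J$ and $J^\sharp=J\cup(J(z)-i)$. Then $\beta e_{J^\sharp}=\beta$.*

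By Claims 1 and 2, we may assume the two vertices are within distance $K$. Localise a shortest path between them, and put $s=x^{j-h}e_{J'}$ and $g=e_{J(zx^{i-h})}$.

By (9), $ps=q'zx^{i-h}e_{J'}$, and so $psg=ps$. Since $s,sg\in W$, we get $\widetilde psg=\widetilde ps$. Multiplying on the right by $x^he_J$ proves Claim 3.

Now suppose $q_0t_0=q_mt_m$ with $q_0,q_m\in Q\cap B$. Join the two pairs by a sequence $(q_k,t_k)$, $0\le k\le m$, of moves as in Lemma 2.1. Put $J_k=J(t_0)\cup\dots\cup J(t_k)$. The vertices $(q_0,|t_0|),\dots,(q_k,|t_k|)$ form a path in $\Gamma_{J_k}$.

We show by induction that $\widetilde q_0t_0e_{J_k}=\widetilde q_0t_0$. This is clear for $k=0$. A move $(p,zs)\to(pz,s)$ leaves $J_k$ unchanged. The reverse move adjoins $J(z)-|s|$, and Claim 3 applies.

Symmetrically, $\widetilde q_mt_me_{J_m}=\widetilde q_mt_m$. By Claim 2,
$$\widetilde q_0t_0=\widetilde q_0x^{|t_0|}e_{J_m}=\widetilde q_mx^{|t_m|}e_{J_m}=\widetilde q_mt_m.$$
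Thus $B\cong\widetilde B$ is finitely presented. This completes the proof of Theorem B. ∎

## 7. Expansions of groups

Each of the four expansions consists of pairs $(U,g)$ with $g\in G$, multiplied by $(U,g)(V,h)=(U\cup gV,gh)$.

- In $\mathcal S(G)$, $U$ is any subset of $G$.
- In $\mathcal S^{\rm fin}(G)$, $U$ is a finite subset.
- In $\mathrm{Sz}(G)$, $U$ is a finite subset containing $1$ and $g$.
- In $M(G,X)$, $U$ is a finite connected subgraph of the Cayley graph containing $1$ and $g$.

All four are inverse monoids, so left and right coherency agree. Writing $s^*=s^{-1}s$, we have $(U,g)^*=(g^{-1}U,1)$.

**Lemma 7.1.** *Every locally finite inverse monoid $M$ is coherent.*

*Proof.* Let $B$ be a finitely generated subact of a finitely presented $M$-act $A$. Choose a finite inverse submonoid $T$ containing all coefficients in a finite presentation of $A$ and in expressions for the generators of $B$.

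Let $A_0$ be the $T$-act with the same presentation, and let $B_0$ be its subact generated by the same expressions. Then $A\cong A_0\otimes_TM$. By (F3), the map $B_0\otimes_TM\to A$ is injective, and its image is $B$.

Since $B_0$ and $T$ are finite, $B_0$ has a finite presentation over $T$. The same presentation defines $B_0\otimes_TM\cong B$ over $M$. ∎

If $G$ is periodic then so are its expansions, and (A1) cannot hold. We therefore need a second obstruction.

**Lemma 7.2.** *Let $M$ be a right coherent inverse monoid and $\theta:M\to G$ a morphism to a group. Let $T$ be a finitely generated subsemigroup of $M$ containing an idempotent $e$. Then there is a finite set $D\subseteq G$ with the following property. For each $w\in T$, putting $f=(ewe)^*$, there is a sequence $we=u_0,u_1,\dots,u_m=f$ in $M$ with*
$$(eu_i)^*=f\quad(0\le i\le m),\qquad\theta(u_i)\theta(u_{i+1})^{-1}\in D\quad(0\le i<m).$$

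*Proof.* Let $\rho$ be the right congruence generated by the pairs $(z,z^*)$, with $z$ in a finite generating set of $T$. Green's relation $\mathcal L$ is a right congruence containing these pairs, so $s\mathrel\rho t$ implies $s^*=t^*$.

Also $s\mathrel\rho s^*$ for all $s\in T$, by induction on length. Indeed, if $s=tz$ with $z$ a generator and $t\mathrel\rho t^*$, then
$$s\mathrel\rho t^*z=zs^*\mathrel\rho z^*s^*=s^*.$$
Thus $ewe\mathrel\rho f=ef$, that is, $(we,f)\in\mathbf r(e\rho)$.

By (F1), $\mathbf r(e\rho)$ has a finite symmetric generating set $R$. Take $D=\{\theta(c)\theta(d)^{-1}:(c,d)\in R\}$, and let $(u_i)$ be an $R$-sequence from $we$ to $f$. Then $eu_i\mathrel\rho f$ for every $i$, so $(eu_i)^*=f$. ∎

*Proof of Theorem C.* Suppose $G$ is locally finite. Given finitely many elements $(U_i,g_i)$ of one of the expansions, the group $H=\langle g_i\rangle$ is finite. Any product of these elements and their inverses has second coordinate in $H$. Its first coordinate is a union of some of the finitely many translates $hU_i$ with $h\in H$. So the expansion is locally finite, and Lemma 7.1 applies.

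If $|X|=1$ and $G$ is infinite, then $M(G,X)$ is the monogenic free inverse monoid, which is coherent [GJ, Example 8.3].

Now suppose $G$ is not locally finite. Let $M$ be one of the expansions, with $|X|\ge2$ in the Margolis–Meakin case. We choose an infinite subgroup $H$, a finite marker $C$, and a path $P_g$ from $1$ to each $g\in H$, such that **no translate of $C$ is contained in any $P_g$**.

- *For $\mathrm{Sz}(G)$, $\mathcal S^{\rm fin}(G)$ and $\mathcal S(G)$.* Take a finite symmetric set $Z\subseteq G\setminus\{1\}$ with $|Z|\ge3$ that generates an infinite subgroup $H$. Put $C=\{1\}\cup Z$. Let $P_g$ be the vertex set of a geodesic from $1$ to $g$ in the Cayley graph of $(H,Z)$. A vertex of a geodesic has at most two neighbours on it, so $P_g$ contains no translate of $C$.
- *For $M(G,X)$.* Take a finite set $Z\subseteq X$ with $|Z|\ge2$ that generates an infinite subgroup $H$. Let $C$ be the subgraph formed by all $Z$-labelled edges incident with $1$. Let $P_g$ be a simple undirected $Z$-labelled path from $1$ to $g$. The vertex $1$ has degree at least four in $C$, counting loops twice, so $P_g$ contains no translate of $C$.

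Put $e=(C,1)$. Each $w_g=(P_g,g)$ with $g\ne1$ is a product of elements corresponding to single steps, of which there are finitely many. So $e$ and all these $w_g$ lie in one finitely generated subsemigroup $T$.

Suppose $M$ is right coherent. Take $D$ from Lemma 7.2, with $\theta$ the second projection. Let $C_0$ be the set $C$ in the first case and its vertex set in the second, and put $V=C_0C_0^{-1}$. Since $H$ is infinite, we can choose
$$g\in H\setminus(V\cup VDV^{-1}).$$

We have $ew_ge=(\Delta,g)$, where $\Delta=C\cup P_g\cup gC$. Let $u_i=(U_i,h_i)$, $0\le i\le m$, be the sequence given by Lemma 7.2, and put $k_i=gh_i^{-1}$. Then
$$k_0=1,\qquad k_m=g,\qquad k_i^{-1}k_{i+1}\in D.$$

The equality $(eu_i)^*=(ew_ge)^*$ says that $h_i^{-1}(C\cup U_i)=g^{-1}\Delta$. Hence $k_iC\subseteq\Delta$. Since $k_iC\not\subseteq P_g$, the translate $k_iC$ meets $C$ or $gC$. Therefore $k_i\in V\cup gV$ for every $i$.

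As $k_0\in V$ and $k_m\notin V$, there is an $i$ with $k_i\in V$ and $k_{i+1}\in gV$. This gives $g\in VDV^{-1}$, a contradiction. ∎

## References

[BGR] M. Brookes, V. Gould and N. Ruškuc, *Coherency properties for monoids of transformations and partitions*, Mathematika (2025), e70005.

[BM] S. Bulman-Fleming and K. McDowell, *Absolutely flat semigroups*, Pacific J. Math. 107 (1983), 319–333.

[G] V. Gould, *Coherent monoids*, J. Austral. Math. Soc. 53 (1992), 166–182.

[GH] V. Gould and M. Hartmann, *Coherency, free inverse monoids and related free algebras*, Math. Proc. Cambridge Philos. Soc. 163 (2017), 23–45.

[GJ] V. Gould and M. Johnson, *Forbidden configurations for coherency*, arXiv:2506.11321; J. Algebra, doi:10.1016/j.jalgebra.2026.05.016.

[H] D. Heath, *Free left $h$-Ehresmann semigroups*, arXiv:2608.24657.

[K1] M. Kambites, *Free adequate semigroups*, J. Aust. Math. Soc. 91 (2011), 365–390.

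[K2] M. Kambites, *Retracts of trees and free left adequate semigroups*, Proc. Edinb. Math. Soc. 54 (2011), 731–747.
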